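\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\e{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\fh}{f_{\rm hom}}
\newcommand{\gh}{\gamma_{\rm hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Resistances in series and homogenization\\ at the critical scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Brusca's asymptotic formula for the minimal
$d$-capacity of a ball of radius $\e$ in a $\delta$-periodic medium in $\R^d$.
The power $-1/(d-1)$ of the capacity is almost additive over thick concentric
annuli, so the formula follows by counting the annuli smaller and larger than
$\delta$. The estimate behind this fact also reduces each half of the
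$\Gamma$-convergence theorem for perforated domains to a truncation.
\end{abstract}

\textbf{\qquad AMS Class:} 49J45, 35B27, 31A15.

\section{Introduction}

When the growth exponent of an energy equals the dimension $d\geq2$, the
capacitary potential of a small ball spreads its energy over all length scales.
In a periodic medium, the scales below the period see the coefficients at the
centre of the ball, and those above it see the homogenized ones. Brusca
\cite{Br} determined how the two effects combine, extending his work with
Braides on the planar quadratic case \cite{BB}. This paper gives a simpler proof
of the results of \cite{Br}.

Let $f:\R^d\times\R^d\to[0,+\infty)$ be a Borel function such that, for all
$x,\xi\in\R^d$,

\smallbreak
(P1) $f(x+i,\xi)=f(x,\xi)$ whenever $i\in\Z^d$;

\smallbreak
(P2) $f(x,t\xi)=t^df(x,\xi)$ whenever $t>0$;

\smallbreak
(P3) $\alpha|\xi|^d\leq f(x,\xi)\leq\beta|\xi|^d$, where $0<\alpha<\beta$ are
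fixed.

\smallbreak\noindent
We say that $f$ is \emph{continuous at $z$} if
\begin{equation}\label{cont}
\lim_{x\to z}\,\sup_{|\xi|=1}|f(x,\xi)-f(z,\xi)|=0.
\end{equation}
Let $\Omega\subset\R^d$ be bounded and open, and let $0<\delta=\delta(\e)\to0$.
Limits as $\e\to0$ may be taken along a sequence, and we suppose that
\[
\lambda:=\lim_{\e\to0}\Bigl(\frac{|\log\delta|}{|\log\e|}\wedge1\Bigr)
\]
exists. Extending functions in $W^{1,d}_0$ by zero, we put
\[
\mu_{\e,\delta}(p,U):=\inf\Bigl\{\int_U f\Bigl(\frac x\delta,\nabla u\Bigr)dx:
u\in W^{1,d}_0(U),\ u=1\text{ on }B(p,\e)\Bigr\}
\]
and $m_{\e,\delta}:=\inf_{p\in\Omega}\mu_{\e,\delta}(p,\Omega)$. We work with
infima, as our arguments use neither minimizers nor convexity.

Write $B_r:=B(0,r)$. For an integrand $g$ and $0<r<R$, let
\[
\capa_g(r,R):=\inf\Bigl\{\int_{B_R}g(x,\nabla u)\,dx:
u\in W^{1,d}_0(B_R),\ u=1\text{ on }B_r\Bigr\}.
\]
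The small and the large scales are described by the constants
\[
\Phi(z):=\lim_{R\to\infty}(\log R)^{d-1}\capa_{f(z,\cdot)}(1,R),\qquad
C_{\rm hom}:=\lim_{R\to\infty}(\log R)^{d-1}\capa_{\fh}(1,R),
\]
where
\begin{equation}\label{fhom}
\fh(\xi):=\inf\Bigl\{\int_{(0,1)^d}f(y,\xi+\nabla\varphi)\,dy:
\varphi\in W^{1,d}_{\rm loc}(\R^d)\text{ $1$-periodic}\Bigr\}.
\end{equation}
The main result of \cite{Br} (Theorem \ref{main} below) states that, if $f$ is
minimal and continuous at a point $z$, then $|\log\e|^{d-1}m_{\e,\delta}$ tends
to
\begin{equation}\label{Cz}
C_z(\lambda):=\Phi(z)C_{\rm hom}
\Bigl[\lambda\Phi(z)^{\frac1{d-1}}+(1-\lambda)C_{\rm hom}^{\frac1{d-1}}\Bigr]^{1-d}.
\end{equation}
The second result (Theorem \ref{gamma} below) concerns critically perforated
domains. It identifies $C_0(\lambda)\int_\Omega|u|^d\,dx$ as the ``strange
term'' in the sense of Marchenko--Khruslov \cite{MK} and Cioranescu--Murat
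\cite{CM}.

\medbreak

The proofs in \cite{Br} make competitors constant on suitable spheres by
De Giorgi's cut-off and averaging method, in the line of Ansini--Braides
\cite{AB} and Sigalotti \cite{S}. A joining lemma is also used in the recent
non-local work \cite{BF}. From \cite{BB,Br} we keep the idea of applying the
Homogenization Theorem on annuli of fixed ratio (see also \cite{ABCDP}). We
change two things.

First, we study the \emph{resistance} $\capa^{-1/(d-1)}$ and prove that, for
every integrand satisfying (P2) and (P3), the resistances of thick concentric
annuli almost add up. In these terms \eqref{Cz} is a weighted arithmetic mean,
and one count gives both bounds for all $\lambda\in[0,1]$. There is no division
into cases, no auxiliary exponent, and no intermediate boundary value to follow
along subsequences and optimize.

Second, we never make a function constant on a sphere by a cut-off. A function
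in $W^{1,d}$ is already uniformly close to a constant on a well-chosen sphere,
so it is enough to truncate it, and this does not increase the energy. For
perforated domains, truncation replaces the joining lemma, and it makes
equi-integrable recovery sequences unnecessary. It does rely on the problem
being scalar, as it is in \cite{Br}.

The tools are classical. Lemma \ref{super} is Gr\"otzsch's inequality for
moduli of rings (see \cite{AP}), proved by the stacking of potentials that also
appears in \cite[Lemma 1.1]{Br}. Lemma \ref{sphere} is a form of the
Courant--Lebesgue lemma and of Gehring's oscillation lemma \cite{G}. Reverse
Gr\"otzsch estimates, of which Lemma \ref{series} is one, go back to
Teichm\"uller \cite{T} for conformal moduli in the plane. Lattice operations
are standard in the study of varying obstacles \cite{DML}. Apart from basic
facts on Sobolev spaces and $\Gamma$-limits, the only result used without proof
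is the periodic Homogenization Theorem.

\subsection{Preliminaries}

The letter $c$ denotes positive constants depending only on $d,\alpha,\beta$.
We write $t^\pm:=(\pm t)\vee0$ and $A(r,R):=B_R\setminus\overline B_r$. Values
on spheres are meant as traces, and $\bar u(r)$ is the mean of $u$ on
$\partial B_r$.

Throughout, $g$ is a Borel integrand satisfying (P2) and (P3). Examples are
$f(z,\cdot)$ and, by \eqref{fhom}, $\fh$. We put
\[
E_g(u,A):=\int_Ag(x,\nabla u)\,dx,\qquad
\rho_g(r,R):=\capa_g(r,R)^{-\frac1{d-1}}.
\]
Since $g\geq0$ and $g(x,0)=0$, truncation at constant levels does not increase
$E_g$. The resistance $\rho_g$ does not decrease when the annulus is enlarged
or $g$ is decreased. Moreover,
\begin{equation}\label{basic}
\rho_g(tr,tR)=\rho_{g(t\,\cdot,\cdot)}(r,R)\quad(t>0),\qquad
\frac1c\log\frac Rr\leq\rho_g(r,R)\leq c\log\frac Rr.
\end{equation}
The identity is a change of variables. The bounds follow from (P3), because the
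capacity for $|\xi|^d$ is $\mathcal H^{d-1}(\partial B_1)(\log(R/r))^{1-d}$.

\begin{lemma}\label{super}
If $0<r_0<\dots<r_n$, then
$\rho_g(r_0,r_n)\geq\sum_{j=1}^n\rho_g(r_{j-1},r_j)$.
\end{lemma}

\begin{proof}
Let $\rho_j:=\rho_g(r_{j-1},r_j)$ and $S:=\sum_j\rho_j$. If $u_j$ is admissible
for $\capa_g(r_{j-1},r_j)$, then $\sum_j(\rho_j/S)u_j$ is admissible for
$\capa_g(r_0,r_n)$. The gradients $\nabla u_j$ live on disjoint annuli, so
$\capa_g(r_0,r_n)\leq\sum_j(\rho_j/S)^d\rho_j^{1-d}=S^{1-d}$.
\end{proof}

If $g$ does not depend on $x$, the lemma and \eqref{basic} give
$\rho_g(1,R)\geq\lfloor\log R/\log q\rfloor\rho_g(1,q)$ for $R\geq q>1$.
Letting $R\to\infty$ and then $q\to\infty$, we see that $\rho_g(1,R)/\log R$
has a limit in $(0,+\infty)$. Hence $\Phi$ and $C_{\rm hom}$ are well defined,
with
\begin{equation}\label{slopes}
\gamma_z:=\Phi(z)^{-\frac1{d-1}}
=\lim_{R\to\infty}\frac{\rho_{f(z,\cdot)}(1,R)}{\log R},\qquad
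\gh:=C_{\rm hom}^{-\frac1{d-1}}
=\lim_{R\to\infty}\frac{\rho_{\fh}(1,R)}{\log R},
\end{equation}
and \eqref{Cz} takes the form
\begin{equation}\label{mean}
C_z(\lambda)^{-\frac1{d-1}}=(1-\lambda)\gamma_z+\lambda\gh.
\end{equation}

We use the Homogenization Theorem in its standard form (see \cite{BDF,DM}).

\begin{theorem}\label{hom}
Let $A\subset\R^d$ be bounded and open. With respect to the convergence in
$L^d(A)$,
\[
\Gamma\text{-}\lim_{\delta\to0}\int_Af\Bigl(\frac x\delta,\nabla u\Bigr)dx
=\int_A\fh(\nabla u)\,dx\qquad\text{for all }u\in W^{1,d}(A).
\]
For each $\phi\in W^{1,d}(A)$, the infima of these functionals on
$\phi+W^{1,d}_0(A)$ converge to the infimum of the limit on the same set.
\end{theorem}

Taking $A=A(s,t)$ and using the scaling in \eqref{basic}, we obtain
\begin{equation}\label{homres}
\lim_{r\to\infty}\rho_f(rs,rt)=\rho_{\fh}(s,t)\qquad\text{for }0<s<t.
\end{equation}

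\section{Asymptotic analysis of capacities}

All the results follow from the case of two concentric balls.

\begin{proposition}\label{balls}
Let $z,z_\e\in\R^d$, let $R_\e>0$ satisfy $\log R_\e=o(|\log\e|)$, and put
$\mu_\e:=\mu_{\e,\delta}(z_\e,B(z_\e,R_\e))$.

\emph{(a)} If $f$ is continuous at $z$ and $z_\e\in\delta(z+\Z^d)$, then
$\lim_{\e\to0}|\log\e|^{d-1}\mu_\e=C_z(\lambda)$.

\emph{(b)} If $f(x,\xi)\geq f(z,\xi)$ for all $x,\xi$, then
$\liminf_{\e\to0}|\log\e|^{d-1}\mu_\e\geq C_z(\lambda)$ for any choice of the
centres $z_\e$.
\end{proposition}

We shall prove an approximate converse of Lemma \ref{super} and then count
annuli. The converse rests on the following lemma.

\begin{lemma}\label{sphere}
Let $u\in W^{1,d}(A(r,2r))$. There is $s\in(r,2r)$ such that, for all
$t\in[r,2r]$,
\[
|u-\bar u(t)|\leq c\,\|\nabla u\|_{L^d(A(r,2r))}\qquad\text{on }\partial B_s.
\]
\end{lemma}

\begin{proof}
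The statement is invariant under dilations, so let $r=1$ and
$N:=\|\nabla u\|_{L^d(A(1,2))}$. By Fubini's theorem there is $s\in(1,2)$ such
that the trace of $u$ belongs to $W^{1,d}(\partial B_s)$ and its tangential
gradient has $L^d$ norm at most $N$. The sphere is connected and has dimension
$d-1<d$, so Morrey's inequality gives $|u-\bar u(s)|\leq cN$ on
$\partial B_s$. Integration along rays gives
$|\bar u(s)-\bar u(t)|\leq c\|\nabla u\|_{L^1(A(1,2))}\leq cN$.
\end{proof}

\subsection{Resistances in series}

\begin{lemma}\label{series}
Let $q\geq4$, $r_0>0$ and $r_j:=q^jr_0$. Then, for all $n\geq1$,
\[
\rho_g(r_0,r_n)\leq K(q)\sum_{j=1}^n\rho_g(r_{j-1},r_j),
\]
where $K(q)$ depends only on $q,d,\alpha,\beta$, and $K(q)\to1$ as
$q\to\infty$.
\end{lemma}

\begin{proof}
Let $u$ be admissible for $\capa_g(r_0,r_n)$. Put $\theta:=1-1/d$,
$\rho_j:=\rho_g(r_{j-1},r_j)$ and $E_j:=E_g(u,A(r_{j-1},r_j))$.

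Fix $j$, and apply Lemma \ref{sphere} in $A(r_{j-1},2r_{j-1})$ and in
$A(r_j/2,r_j)$. By (P3), we find radii $r_{j-1}<s<t<r_j$ such that
\[
u\geq a:=\bar u(r_{j-1})-cE_j^{1/d}\ \text{ on }\partial B_s,\qquad
u\leq b:=\bar u(r_j)+cE_j^{1/d}\ \text{ on }\partial B_t.
\]
If $a>b$, take $\bigl(\frac{u-b}{a-b}\vee0\bigr)\wedge1$ on $A(s,t)$ and extend
it by $1$ inside and by $0$ outside. This function is admissible for
$\capa_g(r_{j-1},r_j)$. Therefore $\rho_j^{1-d}\leq(a-b)^{-d}E_j$, that is,
$a-b\leq\rho_j^\theta E_j^{1/d}$. The last inequality also holds if $a\leq b$.
Since $\rho_j\geq c^{-1}\log q$ by \eqref{basic}, we obtain
\[
\bar u(r_{j-1})-\bar u(r_j)\leq(\rho_j^\theta+c)\,E_j^{1/d}
\leq(K(q)\rho_j)^\theta E_j^{1/d},\qquad
K(q):=\bigl(1+c(\log q)^{-\theta}\bigr)^{1/\theta}.
\]
The left-hand sides add up to $\bar u(r_0)-\bar u(r_n)=1$. By H\"older's
inequality,
\[
1\leq\Bigl(K(q)\sum_{j=1}^n\rho_j\Bigr)^\theta E_g(u,B_{r_n})^{1/d}.
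\]
The infimum of the last factor over $u$ is $\rho_g(r_0,r_n)^{-\theta}$, and the
lemma follows.
\end{proof}

\subsection{Counting the annuli}

\begin{proof}[Proof of Proposition \ref{balls}]
Let $\rho^y$ be the resistance for the integrand $f(y+x,\xi)$. By (P1), it
depends only on $y$ modulo $\Z^d$. Put $y_\e:=z_\e/\delta$ and $L:=|\log\e|$.
The change of variables $x\mapsto z_\e+\delta x$ gives
\[
\rho_\e:=\mu_\e^{-\frac1{d-1}}=\rho^{y_\e}(\e/\delta,R_\e/\delta).
\]
We begin with (a), where $\rho^{y_\e}=\rho^z$. By \eqref{mean}, we have to show
that $\rho_\e/L\to(1-\lambda)\gamma_z+\lambda\gh$. Let $q>4$ and consider the
annuli $A(q^j,q^{j+1})$, $j\in\Z$.

\smallbreak
\emph{Small annuli.} By \eqref{cont}, (P2) and (P3), the ratio
$f(z+x,\xi)/f(z,\xi)$ tends to $1$ as $x\to0$, uniformly in $\xi\neq0$. Hence
\begin{equation}\label{small}
\lim_{r\to0}\rho^z(r,qr)=\rho_{f(z,\cdot)}(1,q).
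\end{equation}

\emph{Large annuli.} If $y\in[0,1)^d$ and $t\geq2\sqrt d$, then
$B_{t/2}\subset B(y,t)\subset B_{2t}$. Using this with $t=r$ and $t=qr$, and
then periodicity, we get
\begin{equation}\label{large}
\rho_f(2r,qr/2)\leq\rho^y(r,qr)\leq\rho_f(r/2,2qr)
\qquad\text{for all }y\in\R^d,\ r\geq2\sqrt d.
\end{equation}
By \eqref{homres} and scaling, the two bounds tend to $\rho_{\fh}(1,q/4)$ and
$\rho_{\fh}(1,4q)$ as $r\to\infty$.

\smallbreak
\emph{The count.} Fix $\eta>0$. By \eqref{slopes}, \eqref{small} and
\eqref{large}, we can choose first a large $q$ with $K(q)\leq1+\eta$, and then
$j_0\geq1$, both independent of $\e$, so that
\begin{equation}\label{terms}
\frac{\rho^{y_\e}(q^j,q^{j+1})}{\log q}\in
\begin{cases}
[\gamma_z-\eta,\ \gamma_z+\eta]&\text{if }j\leq-j_0,\\
[\gh-\eta,\ \gh+\eta]&\text{if }j\geq j_0.
\end{cases}
\end{equation}
Let $S_\e$ be the sum of $\rho^{y_\e}(q^j,q^{j+1})$ over those $j$ for which
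$A(q^j,q^{j+1})$ meets $A(\e/\delta,R_\e/\delta)$. Each term is at most
$c\log q$, and all but at most two of these annuli lie inside
$A(\e/\delta,R_\e/\delta)$. Monotonicity and Lemmas \ref{super} and
\ref{series} give
\begin{equation}\label{sandwich}
S_\e-c\log q\leq\rho_\e\leq(1+\eta)S_\e.
\end{equation}
In the variable $\log|x|$, the annulus $A(\e/\delta,R_\e/\delta)$ is the
interval from $|\log\delta|-L$ to $|\log\delta|+o(L)$. Its negative part has
length $(L-|\log\delta|)^++o(L)=(1-\lambda)L+o(L)$, so its positive part has
length $\lambda L+o(L)$. Thus $S_\e$ has $(1-\lambda)L/\log q+o(L)$ terms with
$j\leq-j_0$, it has $\lambda L/\log q+o(L)$ terms with $j\geq j_0$, and it has
fewer than $2j_0$ other terms. By \eqref{terms},
\[
\limsup_{\e\to0}\Bigl|\frac{S_\e}L-(1-\lambda)\gamma_z-\lambda\gh\Bigr|\leq\eta.
\]
Since $\eta$ is arbitrary, \eqref{sandwich} proves (a).

\smallbreak
In case (b), replace \eqref{small} by the inequality
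$\rho^y(r,qr)\leq\rho_{f(z,\cdot)}(1,q)$, which holds for all $y$ and $r$. The
upper bounds in \eqref{terms} remain true, and the same count gives
$\limsup_{\e\to0}\rho_\e/L\leq(1-\lambda)\gamma_z+\lambda\gh$. This is (b).
\end{proof}

\subsection{Proof of the main result}

The following statement contains Proposition 2.1 and Theorem 2.3 of \cite{Br}.

\begin{theorem}\label{main}
Let $f$ be continuous at $z\in\R^d$ in the sense of \eqref{cont}.

\emph{(a)} If $z_\e\in\Omega\cap\delta(z+\Z^d)$ and
$\inf_\e\operatorname{dist}(z_\e,\partial\Omega)>0$, then
\[
\lim_{\e\to0}|\log\e|^{d-1}\mu_{\e,\delta}(z_\e,\Omega)=C_z(\lambda).
\]

\emph{(b)} If $f(x,\xi)\geq f(z,\xi)$ for all $x,\xi\in\R^d$, then
\[
\lim_{\e\to0}|\log\e|^{d-1}m_{\e,\delta}=C_z(\lambda).
\]
\end{theorem}

In \cite{Br}, the continuity hypothesis in (b) is written as a one-sided bound.
Since $f\geq f(z,\cdot)$, that bound is equivalent to \eqref{cont}.

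\begin{proof}
Let $R:=\operatorname{diam}\Omega$. In case (a), we have
$B(z_\e,r)\subset\Omega\subset B(z_\e,R)$ for a fixed $r>0$, and Proposition
\ref{balls}(a) applies to both balls.

For the upper bound in (b), apply (a) to points $z_\e\in\delta(z+\Z^d)$
converging to a point of $\Omega$. For the lower bound, choose instead
$z_\e\in\Omega$ such that
\[
m_{\e,\delta}+\e\geq\mu_{\e,\delta}(z_\e,\Omega)
\geq\mu_{\e,\delta}(z_\e,B(z_\e,R)),
\]
and apply Proposition \ref{balls}(b).
\end{proof}

\section{Application to periodic perforations}

Let $\e_k\to0$, $\delta_k:=\delta(\e_k)$ and $\ell_k:=|\log\e_k|^{(1-d)/d}$.
For $i\in\Z^d$, consider the point $x_i:=\ell_ki$, the hole
$H_i:=B(x_i,\e_k)$, and the open cube $Q_i:=x_i+(-\ell_k/2,\ell_k/2)^d$.
Objects indexed by $i$ also depend on $k$, which we take so large that
$\e_k<\ell_k/4$. Put $E_k(u,A):=\int_Af(x/\delta_k,\nabla u)\,dx$, and define on
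$L^d(\Omega)$
\[
F_k(u):=
\begin{cases}
E_k(u,\Omega)&\text{if }u\in W^{1,d}(\Omega)\text{ and }u=0\text{ on }
\Omega\cap\bigcup_iH_i,\\
+\infty&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{gamma}
Suppose that $|\partial\Omega|=0$, that $f$ is continuous at $0$, and that
$\ell_k/\delta_k$ is an integer for all $k$. Then, with respect to the
convergence in $L^d(\Omega)$,
\[
\Gamma\text{-}\lim_kF_k(u)=F(u):=\int_\Omega\fh(\nabla u)\,dx
+C_0(\lambda)\int_\Omega|u|^d\,dx\qquad\text{for all }u\in W^{1,d}(\Omega).
\]
\end{theorem}

This is \cite[Theorem 3.1]{Br}, where it is also assumed that
$\delta_k/\ell_k\to0$. We do not need that assumption.

\subsection{The truncation levels}

For $R\in\{\ell_k/4,\ell_k/2\}$ and for either sign,
\begin{equation}\label{cell}
\inf\bigl\{E_k(\pm w,Q_i):w\in W^{1,d}_0(B(x_i,R)),\ w=1\text{ on }H_i\bigr\}
=(C_0(\lambda)+o(1))\,\ell_k^d,
\end{equation}
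and the left-hand side does not depend on $i$, because $x_i\in\delta_k\Z^d$.
With the plus sign this is Proposition \ref{balls}(a), since
$\log\ell_k=o(|\log\e_k|)$. With the minus sign, apply that proposition to
$f(x,-\xi)$, whose homogenized integrand is $\fh(-\xi)$. The constant does not
change: if $g$ is independent of $x$, the substitution $u(x)\mapsto u(-x)$
shows that $g(\xi)$ and $g(-\xi)$ give the same capacities.

Let $I_k$ be the set of $i$ with $Q_i\subset\Omega$, and let $I_k'$ be the set
of the remaining $i$ with $Q_i\cap\Omega\neq\emptyset$. The cubes indexed by
$I'_k$ meet the compact null set $\partial\Omega$, so
\begin{equation}\label{bdry}
\ell_k^d\,\#I_k'\to0.
\end{equation}

\begin{lemma}\label{levels}
Let $(u_k)$ be bounded in $W^{1,d}(\Omega)$ and converge to $u$ in
$L^d(\Omega)$. For $i\in I_k$ there are balls $D_i=B(x_i,s_i)$, with
$\ell_k/4<s_i<\ell_k/2$, and numbers $a_i\leq b_i$ such that
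$a_i\leq u_k\leq b_i$ on $\partial D_i$ and
\begin{equation}\label{sums}
\lim_k\ell_k^d\sum_{i\in I_k}(a_i^\pm)^d
=\lim_k\ell_k^d\sum_{i\in I_k}(b_i^\pm)^d=\int_\Omega(u^\pm)^d\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $t_i$ be the mean of $u_k$ on $\partial B(x_i,\ell_k/4)$, and let
$N_i:=\|\nabla u_k\|_{L^d(Q_i)}$. Lemma \ref{sphere} provides $D_i$, with
$a_i:=t_i-cN_i$ and $b_i:=t_i+cN_i$. The Poincar\'e and trace inequalities,
rescaled from the unit cube, give $\|u_k-t_i\|_{L^d(Q_i)}\leq c\ell_kN_i$.
Therefore
\[
\sum_{i\in I_k}\int_{Q_i}\bigl(|u_k-a_i|^d+|u_k-b_i|^d\bigr)dx
\leq c\,\ell_k^d\sum_{i\in I_k}N_i^d\to0.
\]
By \eqref{bdry}, both $\sum_{i\in I_k}a_i\chi_{Q_i}$ and
$\sum_{i\in I_k}b_i\chi_{Q_i}$ then converge to $u$ in $L^d(\Omega)$, which
implies \eqref{sums}.
\end{proof}

Modifications inside these balls do not affect the limit. Indeed, if
$v_k-u_k\in W^{1,d}_0(D_i)$ for all $i\in I_k$ and $(\nabla v_k)$ is bounded in
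$L^d(\Omega)$, Poincar\'e's inequality gives
\begin{equation}\label{close}
\sum_{i\in I_k}\int_{D_i}|v_k-u_k|^d\,dx
\leq c\,\ell_k^d\int_\Omega|\nabla v_k-\nabla u_k|^d\,dx\to0.
\end{equation}

\subsection{Liminf inequality}

Let $u_k\to u$ in $L^d(\Omega)$. Passing to a subsequence that realizes the
lower limit, we may suppose that $\sup_kF_k(u_k)<+\infty$, so that Lemma
\ref{levels} applies. Define $v_k:=(u_k\vee a_i)\wedge b_i$ on $D_i$ for
$i\in I_k$, and $v_k:=u_k$ elsewhere. On $D_i$ we have
\[
u_k=v_k+(u_k-b_i)^+-(a_i-u_k)^+ .
\]
The functions $(u_k-b_i)^+$ and $(a_i-u_k)^+$ belong to $W^{1,d}_0(D_i)$, and
on $H_i$ they are equal to the constants $b_i^-$ and $a_i^+$, respectively. At
almost every point, at most one of the three summands has a nonzero gradient,
so their energies add up to that of $u_k$. By (P2) and \eqref{cell} with
$R=\ell_k/2$,
\[
F_k(u_k)\geq E_k(v_k,\Omega)
+(C_0(\lambda)+o(1))\,\ell_k^d\sum_{i\in I_k}\bigl((b_i^-)^d+(a_i^+)^d\bigr).
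\]
Now $v_k\in W^{1,d}(\Omega)$, and $v_k\to u$ in $L^d(\Omega)$ by \eqref{close}.
Applying Theorem \ref{hom} to the first term and \eqref{sums} to the second, we
get $\liminf_kF_k(u_k)\geq F(u)$.

\subsection{Limsup inequality}

Let $u\in W^{1,d}(\Omega)$, and suppose first that $|u|\leq M$. By Theorem
\ref{hom} there are $u_k\to u$ in $L^d(\Omega)$ with
$\limsup_kE_k(u_k,\Omega)\leq\int_\Omega\fh(\nabla u)\,dx$. After truncation,
we may suppose that $|u_k|\leq M$. For $i\in I_k$, take $D_i,a_i,b_i$ from
Lemma \ref{levels}. For $i\in I'_k$, put $D_i:=B(x_i,\ell_k/3)$, $a_i:=-M$ and
$b_i:=M$.

Let $w_i$ and $\tilde w_i$ take values in $[0,1]$ and realize, up to
$\ell_k^d/k$, the infima in \eqref{cell} for $R=\ell_k/4$, with the plus and
the minus sign respectively. The two barriers
\[
\varphi_i:=a_i^-(w_i-1)\ \leq\ 0\ \leq\ \psi_i:=b_i^+(1-\tilde w_i)
\]
vanish on $H_i$. Outside $B(x_i,\ell_k/4)$ they satisfy $\varphi_i\leq a_i$ and
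$\psi_i\geq b_i$. Define
\[
v_k:=(u_k\vee\varphi_i)\wedge\psi_i\quad\text{on }D_i\cap\Omega,\quad
i\in I_k\cup I_k',
\]
and $v_k:=u_k$ elsewhere. Then $v_k=u_k$ on $\partial D_i$ if $i\in I_k$, and
near $\Omega\cap\partial D_i$ if $i\in I_k'$. Hence $v_k\in W^{1,d}(\Omega)$,
and $v_k$ vanishes on all the holes. Almost everywhere in $D_i\cap\Omega$, its
gradient is one of $\nabla u_k$, $a_i^-\nabla w_i$ and
$-b_i^+\nabla\tilde w_i$. Therefore
\[
F_k(v_k)\leq E_k(u_k,\Omega)+(C_0(\lambda)+o(1))\,\ell_k^d
\sum_{i\in I_k\cup I'_k}\bigl((a_i^-)^d+(b_i^+)^d\bigr),
\]
and \eqref{bdry} and \eqref{sums} give $\limsup_kF_k(v_k)\leq F(u)$. Moreover
$v_k\to u$ in $L^d(\Omega)$: use \eqref{close} for the balls indexed by $I_k$,
and use $|v_k|\leq|u_k|\leq M$ and \eqref{bdry} for the others.

For a general $u\in W^{1,d}(\Omega)$, the truncations
$u^M:=(u\vee(-M))\wedge M$ converge to $u$ in $L^d(\Omega)$ and satisfy
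$F(u^M)\leq F(u)$. Since the $\Gamma$-upper limit is lower semicontinuous in
$L^d(\Omega)$, its value at $u$ is at most $F(u)$. This proves Theorem
\ref{gamma}. \qed

\end{document}
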